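\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\oRe}{\operatorname{Re}}
\newcommand{\mc}{\mathcal}
\newcommand{\ol}{\overline}

\title[Stability of plasma sheaths]{Stability of plasma sheaths of arbitrary amplitude for the Euler--Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the stability of plasma sheaths, the stationary boundary layers of the ionic Euler--Poisson system on a half-line. The known stability theorems require a small potential drop across the layer. For cold ions we remove this restriction: every sheath at a negative wall that satisfies the strict Bohm criterion is linearly and nonlinearly exponentially stable in a weighted Sobolev space. Nonlinear stability persists at small positive ion temperature, and unstable eigenvalues are also excluded when the Bohm criterion holds with equality. The weight opens a spectral gap because the incoming flow is supersonic. We count the zeros of the Evans function by moving the wall along the profile, and a chain of exact monotonicity formulas shows that no zero can cross the imaginary axis.
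\end{abstract}

\maketitle

\section{Introduction}

We consider the Euler--Poisson system for ions with Boltzmann electrons,
\begin{equation}\label{EP}
\left\{
\begin{aligned}
&\partial_t n+\partial_x(nu)=0,\\
&\partial_t u+u\partial_xu+K\partial_x\log n=-\partial_x\phi,\\
&-\partial_x^2\phi=n-e^{\phi},\qquad x<0,\ t\ge0.
\end{aligned}
\right.
\end{equation}
Here $n$ and $u$ are the density and velocity of the ions, $\phi$ is the potential, and $K\ge0$ is the ratio of the ion and electron temperatures. The plasma flows towards an absorbing wall at $x=0$, which is held at a negative potential:
\begin{equation}\label{BC}
(n,u,\phi)\to(1,M,0)\quad\text{as }x\to-\infty,\qquad \phi(t,0)=\phi_b<0.
\end{equation}
The flow will be supersonic at the wall, so nothing is prescribed there for $(n,u)$.

A plasma in contact with a wall shields itself by a positively charged layer, called a \emph{sheath}. Bohm \cite{Bohm} found that such a layer forms when the ions enter it at least at the ion sound speed, that is, when $M^2\ge1+K$; see \cite{Riemann} for a survey. Under this \emph{Bohm criterion}, \eqref{EP}--\eqref{BC} has a monotone stationary solution $(n_s,u_s,\phi_s)$ for every $\phi_b<0$. The stationary problem was analyzed in \cite{AMR,Suzuki}, and its stability was examined numerically in \cite{Ambroso}.

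Suzuki \cite{Suzuki} proved asymptotic stability by a weighted energy method. Nishibata, Ohnawa and Suzuki \cite{NOS} treated several space dimensions and the case of equality in the Bohm criterion. Later work covers curved walls \cite{ST}, the non-isentropic system \cite{DYZ} and the quasineutral limit \cite{GHR,JKS}. In these results the amplitude of the layer is a small parameter, which allows the gradients of the profile to be absorbed by the damping that the weight provides. Actual sheaths are not small. An insulated wall in a hydrogen plasma has $\phi_b\approx-2.8$, and biased electrodes have much larger drops. To our knowledge, the stability of such sheaths has remained open. In this paper we settle the question for cold ions, $K=0$, which is the model considered by Bohm, and we extend the answer to small $K>0$.

\subsection{Main Results}

Let $K=0$, and write $U=u_s$ and $N=e^{\phi_s}$. The linearization of \eqref{EP}--\eqref{BC} about the sheath is
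\begin{equation}\label{L}
\partial_t\begin{pmatrix}\rho\\ v\end{pmatrix}
=\mc L\begin{pmatrix}\rho\\ v\end{pmatrix}
:=-\partial_x\begin{pmatrix}U\rho+n_sv\\ Uv+\mc G\rho\end{pmatrix},
\end{equation}
where $\psi=\mc G\rho$ is the decaying solution of $-\partial_x^2\psi+N\psi=\rho$ with $\psi(0)=0$. Our first result uses no weight, and it includes the marginal case $M=1$.

\begin{proposition}[Absence of unstable eigenvalues]\label{P:L2}
Let $K=0$, $M\ge1$ and $\phi_b<0$. Then $\mc L$ has no eigenvalue with $\oRe\lambda>0$ in $L^2\times H^1$.
\end{proposition}

For $M>1$ the profile converges at the exponential rate $\kappa:=(1-M^{-2})^{1/2}$. For $0<\beta<\kappa$ we set
\[
\|g\|_{H^k_\beta}^2:=\sum_{j\le k}\int_{-\infty}^0e^{-2\beta x}|\partial_x^jg|^2\,dx,\qquad
L^2_\beta:=H^0_\beta,\qquad \mc H:=L^2_\beta\times H^1_\beta .
\]

\begin{proposition}\label{P:main}
Let $K=0$, $M>1$, $\phi_b<0$ and $0<\beta<\kappa$. Consider $\mc L$ on $\mc H$ with domain $H^1_\beta\times H^2_\beta$. Then the following hold.
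\begin{enumerate}
\item[(i)] $\mc L$ generates a $C_0$-semigroup.
\item[(ii)] The half-plane $\oRe\lambda\ge0$ lies in the resolvent set of $\mc L$.
\item[(iii)] $(\lambda-\mc L)^{-1}$ is uniformly bounded on this half-plane.
\end{enumerate}
\end{proposition}

\begin{theorem}[Linear stability]\label{T:lin}
Under the assumptions of Proposition \ref{P:main}, there are $C,\gamma_0>0$ such that $\|e^{t\mc L}\|_{\mc H\to\mc H}\le Ce^{-\gamma_0t}$ for all $t\ge0$.
\end{theorem}

For the nonlinear problem with $K\ge0$ we use the norm
\[
\|(\rho,v)\|_K^2:=\|\rho\|_{H^1_\beta}^2+\|v\|_{H^2_\beta}^2+K\|\partial_x^2\rho\|_{L^2_\beta}^2,
\]
where the last term is omitted if $K=0$.

\begin{theorem}[Nonlinear stability]\label{T:non}
Let $M>1$, $\phi_b<0$ and $0<\beta<\kappa$. There are $K_0,\delta_0,C,\gamma>0$ with the following property. Let $0\le K\le K_0$, let $(n_s,u_s,\phi_s)$ be the corresponding sheath, and suppose that
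\[
\delta:=\|(n_0-n_s,u_0-u_s)\|_K\le\delta_0 .
\]
Then \eqref{EP}--\eqref{BC} has a unique global solution with initial data $(n_0,u_0)$ whose deviation from the sheath is continuous in time in this norm. For all $t\ge0$,
\[
\|(n-n_s,u-u_s)(t)\|_K+\|\phi(t)-\phi_s\|_{H^2_\beta}\le C\delta e^{-\gamma t}.
\]
\end{theorem}

Neither $|\phi_b|$ nor $M-1$ is subject to any size restriction. The constants, including $K_0$, depend on $M$, $\phi_b$ and $\beta$.

Our plan is taken from the work of Bae and Kwon \cite{BK} on small solitary waves of \eqref{EP}, which builds on \cite{Sattinger,PW92,PW94}; see \cite{HS} for cold ions. Since the far field is supersonic, an exponential weight moves the essential spectrum into the left half-plane. The Evans function is then analytic across the imaginary axis, and its zeros can be counted by comparison with an explicit limit. A uniform resolvent bound and Pr\"uss's theorem give decay.

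In \cite{BK} the limit is the KdV equation, and the comparison is confined to small amplitude. Here we use the fact that all sheaths with a given $M$ are pieces of a single profile. Moving the wall to $-\infty$ deforms the Evans function to the constant $1$. The difficulty is that zeros might enter the right half-plane during this deformation. The conserved energy does not prevent this, since it is indefinite in a supersonic flow.

The new ingredient is Lemma \ref{L:key}, which excludes imaginary zeros at every amplitude. We pass to variables that vanish on two explicit stationary modes. In these variables we find a chain of quadratic quantities, each of which has a sign because the preceding one does. Removing the stationary modes before looking for a virial identity is an idea we know from Martel's treatment of the linearized gKdV equation \cite{Martel}.

For solitary waves of \eqref{EP} on the line, the nonlinear result of \cite{BCM} assumes that the solution stays close to the wave. No such assumption is needed here, because radiation leaves through the wall and the weighted norm dominates the unweighted one. The loss of a derivative is handled by a damping estimate of the kind used for relaxation shocks \cite{MZ}. Giving $v$ one more derivative than $\rho$ is the usual choice for cold ions \cite{LLS}.

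Section \ref{S2} describes the profiles. Section \ref{S3} introduces the Evans function and proves Propositions \ref{P:L2} and \ref{P:main}, relying on two lemmas that are proved in Sections \ref{S4} and \ref{S5}. The two theorems are proved in Section \ref{S6}, and Section \ref{S7} lists what remains open.

\section{Sheaths for the Euler--Poisson system}\label{S2}

Let $M^2\ge1+K$. A stationary solution satisfies
\[
nu=M,\qquad \phi=\frac{M^2-u^2}{2}+K\log\frac uM .
\]
The second relation is a decreasing bijection from $u\ge M$ onto $\phi\le0$. Along it,
\[
\frac{d}{du}\big(M-ue^{\phi}\big)=e^\phi(u^2-K-1)>0\qquad\text{for }u>M,
\]
so $n>e^\phi$ when $\phi<0$. The sheath is therefore the solution of
\begin{equation}\label{profile}
\partial_x\phi_s=-\Big(2\int_{\phi_s}^0(n-e^\phi)\,d\phi\Big)^{1/2},\qquad\phi_s(0)=\phi_b .
\end{equation}
If $M^2>1+K$, the right-hand side is a smooth function of $\phi_s\le0$ and $K$, and its slope at $\phi_s=0$ is $(1-(M^2-K)^{-1})^{1/2}$. Hence, for fixed $M>1$, $\phi_b<0$ and $\beta<\kappa$, we have
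\begin{equation}\label{decay}
|\partial_x^j(n_s-1,\,u_s-M,\,\phi_s)|\le Ce^{\beta x},\qquad 0\le j\le4,
\end{equation}
uniformly for small $K\ge0$. Moreover, as $K\to0$ the profile converges in $W^{4,\infty}$ to the one with $K=0$.

From now until Section \ref{S6.2} we take $K=0$. Besides $U$ and $N$, we use
\[
E:=-\partial_x\phi_s>0,\qquad a:=M-UN>0 .
\]
Then $n_s=M/U$, $U\partial_xU=E$ and $\partial_xE=n_s-N$. Since $U$ is strictly increasing, it can serve as the independent variable. \emph{A prime will always denote $d/dU$.} We have
\begin{equation}\label{ids}
N'=-UN,\qquad E'=\frac aE,\qquad a'=N(U^2-1).
\end{equation}
If $M>1$, each of $U-M$, $E$ and $a$ is bounded above and below by positive multiples of $e^{\kappa x}$ on $x\le0$.

For $x_0\le0$, the restriction of the profile to $(-\infty,x_0)$ is a translate of the sheath with wall potential $\phi_s(x_0)$. We write $\mc G_{x_0}$ and $\mc L_{x_0}$ for the operators on this interval, with the Dirichlet condition at $x_0$.

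\begin{lemma}\label{L:G}
Let $M>1$ and $0<\beta<\kappa$. Uniformly in $x_0\le0$,
\[
\|\mc G_{x_0}g\|_{H^2_\beta}+\|\mc G_{x_0}\partial_xg\|_{H^1_\beta}\le C\|g\|_{L^2_\beta}.
\]
\end{lemma}

\begin{proof}
Since $\beta<1$, we can choose $x_1\le0$ with $N(x_1)>\beta^2$. The weight $\varpi=e^{-\beta\min(x,x_1)}$ is comparable to $e^{-\beta x}$ on $x\le0$. If $\psi(x_0)=0$, then
\[
\oRe\int(-\partial_x^2\psi+N\psi)\,\varpi^2\ol\psi\,dx
=\int|\partial_x(\varpi\psi)|^2+\Big(N-\frac{(\partial_x\varpi)^2}{\varpi^2}\Big)|\varpi\psi|^2\,dx .
\]
As $N$ is decreasing, the last coefficient is at least $\min\{N(x_1)-\beta^2,e^{\phi_b}\}$. The Lax--Milgram lemma gives the $H^1_\beta$ bounds, and the equation then gives the $H^2_\beta$ bound.
\end{proof}

\section{Spectral analysis of the linearized equations}\label{S3}

Except in Section \ref{S3.4}, we fix $M>1$ and $0<\beta<\kappa$.

\subsection{Reformulation of the eigenvalue problem}

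Consider the equation $(\lambda-\mc L)(\rho,v)^T=(r_1,r_2)^T$ with $(r_1,r_2)\in\mc H$. Let $\psi=\mc G\rho$, and define
\begin{equation}\label{change}
\xi:=\frac1{n_s}\int_{-\infty}^x\rho,\qquad \eta:=(\partial_xU)\xi-v,\qquad q:=\int_{-\infty}^xN\psi .
\end{equation}
Up to sign, $\xi$ and $\eta$ are the Lagrangian displacement and velocity of the ions. Put $\tilde r=n_s^{-1}\int_{-\infty}^xr_1$. We integrate the continuity and Poisson equations from $-\infty$ and use $\partial_x(U\partial_xU)=n_s-N$. This gives
\begin{equation}\label{sys}
\left\{
\begin{aligned}
(\lambda+U\partial_x)\xi&=\eta+\tilde r,\\
(\lambda+U\partial_x)\eta&=q-N\xi+(\partial_xU)\tilde r-r_2,\\
\partial_xq&=N\psi,\\
\partial_x\psi&=q-n_s\xi .
\end{aligned}
\right.
\end{equation}
Integration from $-\infty$ maps $L^2_\beta$ into $H^1_\beta$, so the source terms lie in $H^1_\beta$. Conversely, let $\mathbf y=(\xi,\eta,q,\psi)^T\in(H^1_\beta)^4$ solve \eqref{sys} with $\psi(0)=0$. Then $\rho=\partial_x(n_s\xi)$ and $v=(\partial_xU)\xi-\eta$ form a solution in $H^1_\beta\times H^2_\beta$. The same correspondence holds on $(-\infty,x_0)$.

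We write the homogeneous system as
\begin{equation}\label{ODE}
\partial_x\mathbf y=\mathbf A(x,\lambda)\mathbf y .
\end{equation}
The eigenvalues of $\mathbf A^\infty(\lambda):=\mathbf A(-\infty,\lambda)$ are the roots of
\begin{equation}\label{char}
(\lambda+M\mu)^2(1-\mu^2)=\mu^2 .
\end{equation}
Set
\[
\nu:=\beta\big(M-(1-\beta^2)^{-1/2}\big),\qquad \Omega:=\{\lambda:\oRe\lambda>-\nu\}.
\]
We have $\nu>0$ because $\beta<\kappa$.

\begin{lemma}\label{L:split}
For $\lambda\in\Omega$, equation \eqref{char} has one simple root $\mu_1(\lambda)$ with $\oRe\mu_1>\beta$, and its other three roots satisfy $\oRe\mu<\beta$. If $\oRe\lambda\ge0$, then $\oRe\mu_1\ge\kappa$ and the other roots satisfy $\oRe\mu\le0$.
\end{lemma}

\begin{proof}
In the strip $|\oRe\mu|<1$, equation \eqref{char} reads $\lambda=-M\mu\pm\vartheta(\mu)$, where $\vartheta(\mu)=\mu(1-\mu^2)^{-1/2}$. For real $k$ the number $\vartheta(ik)$ is imaginary. Also $\partial_\mu\vartheta=(1-\mu^2)^{-3/2}$, and $|1-(\tau+ik)^2|\ge1-\tau^2$ for real $\tau$. Hence
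\[
|\oRe\vartheta(\beta+ik)|\le\int_0^\beta(1-\tau^2)^{-3/2}\,d\tau=\beta(1-\beta^2)^{-1/2}.
\]
A root on the line $\oRe\mu=\beta$ therefore forces $\oRe\lambda\le-\nu$. So the number of roots on each side of this line is constant in $\Omega$. At $\lambda=0$ the roots are $0,0,\pm\kappa$, which proves the first assertion. The second follows because $\beta\in(0,\kappa)$ is arbitrary.
\end{proof}

\subsection{The Evans function for the sheath}

The root $\mu_1$ is analytic in $\Omega$, and so is its eigenvector
\[
\mathbf v=\big(1-\mu_1^2,\ (\lambda+M\mu_1)(1-\mu_1^2),\ 1,\ \mu_1\big)^T .
\]
As in \cite{PW92}, let $\mathbf y^+=e^{\mu_1x}\mathbf z$, where
\begin{equation}\label{volterra}
\mathbf z(x)=\mathbf v+\int_{-\infty}^xe^{(\mathbf A^\infty-\mu_1)(x-s)}\big(\mathbf A(s,\lambda)-\mathbf A^\infty\big)\mathbf z(s)\,ds .
\end{equation}
The exponential is bounded, since $\mu_1$ is simple and has the largest real part. The matrix $\mathbf A-\mathbf A^\infty$ is integrable. The Neumann series of this Volterra equation thus converges uniformly for $x\le0$ and $\lambda$ in compact subsets of $\Omega$, and $\mathbf y^+$ solves \eqref{ODE}. We define the Evans function with the wall at $x$ by
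\[
D(\lambda,x):=\mu_1^{-1}e^{-\mu_1x}\psi^+(x,\lambda).
\]
It is jointly continuous and analytic in $\lambda$, and
\begin{equation}\label{limit}
D(\lambda,x)\to1\quad\text{as }x\to-\infty,\text{ locally uniformly in }\Omega .
\end{equation}

\begin{lemma}\label{L:evans}
Let $\lambda\in\Omega$ and $x_0\le0$. If $D(\lambda,x_0)=0$, then $\lambda$ is an eigenvalue of $\mc L_{x_0}$. Otherwise $\lambda$ is in the resolvent set of $\mc L_{x_0}$.
\end{lemma}

\begin{proof}
By Lemma \ref{L:split}, the matrix $\mathbf A^\infty-\beta$ is hyperbolic with a one-dimensional unstable subspace. A continuous linear system whose matrix tends to a hyperbolic limit has an exponential dichotomy on the half-line, with subspaces of the same dimensions as for the limit \cite{Coppel}. Applying this to $e^{-\beta x}\mathbf y$, we see that \eqref{sys} has a solution in $(H^1_\beta)^4$ that depends boundedly on $(r_1,r_2)$. Any two such solutions differ by a multiple of $\mathbf y^+$. If $D(\lambda,x_0)\ne0$, exactly one of them satisfies $\psi(x_0)=0$. If $D(\lambda,x_0)=0$, then $\mathbf y^+$ gives an eigenfunction. It is nonzero, because $\rho=v=0$ would imply $\mathbf y^+=0$.
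\end{proof}

The next two lemmas are proved in Sections \ref{S4} and \ref{S5}.

\begin{lemma}\label{L:key}
If $\oRe\lambda=0$, then $D(\lambda,x)\neq0$ for every $x\le0$.
\end{lemma}

\begin{lemma}\label{L:high}
There are $R,C>0$ such that
\[
\|(\rho,v)\|_{\mc H}\le C\|(\lambda-\mc L_{x_0})(\rho,v)^T\|_{\mc H}
\]
whenever $x_0\le0$, $\oRe\lambda\ge0$, $|\lambda|\ge R$ and $(\rho,v)\in H^1_\beta\times H^2_\beta$. The norms are taken over $(-\infty,x_0)$.
\end{lemma}

\subsection{Spectrum of the linearized operator}

\begin{proof}[Proof of Proposition \ref{P:main}]
Backward trajectories of the vector field $U$ remain in $x<0$, and composition with them defines a $C_0$-semigroup on $\mc H$ with generator $-U\partial_x$. By Lemma \ref{L:G}, the operator $\mc L+U\partial_x$ is bounded on $\mc H$. This proves (i).

By Lemmas \ref{L:evans} and \ref{L:high}, $D(\lambda,x)\ne0$ when $\oRe\lambda\ge0$, $|\lambda|\ge R$ and $x\le0$. Together with Lemma \ref{L:key}, this shows that $D(\cdot,x)$ never vanishes on the boundary of the half-disc $\{\oRe\lambda>0,\ |\lambda|<R\}$. By the argument principle, the number of its zeros in the half-disc does not depend on $x$. By \eqref{limit}, this number is zero. Hence
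\begin{equation}\label{nozero}
D(\lambda,0)\ne0\qquad\text{for all }\oRe\lambda\ge0,
\end{equation}
and (ii) follows from Lemma \ref{L:evans}. The resolvent is continuous on the closed half-disc, and Lemma \ref{L:high} bounds it outside. This proves (iii).
\end{proof}

\subsection{The unweighted space and the marginal case}\label{S3.4}

\begin{proof}[Proof of Proposition \ref{P:L2}]
Let $\oRe\lambda>0$ and $M\ge1$. Equation \eqref{char} has no imaginary root. Exactly one root $\mu_1$ has positive real part: this follows from Lemma \ref{L:split} if $M>1$, and by continuity in $M$ if $M=1$.

Next we bound the profile uniformly for $1\le M\le2$. By \eqref{ids}, we have $a\ge c(U-M)^2$ and $E^2\ge c(U-M)^3$ on $x\le0$, with $c>0$ independent of $M$. Since $\partial_xU=E/U$, it follows that
\begin{equation}\label{alg}
0<U-M\le C(1+|x|)^{-2}.
\end{equation}
So \eqref{volterra} defines $\mathbf y^+$ and $D$ for $\oRe\lambda>0$ also when $M=1$.

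The eigenvalue problem is a first-order system for $(\rho,v,\psi,\partial_x\psi)$, and the eigenvalues of its limiting matrix are again the roots of \eqref{char}. By the exponential dichotomy, an eigenfunction in $L^2\times H^1$ decays exponentially. Then \eqref{change} produces a decaying solution of \eqref{ODE}, which must be a multiple of $\mathbf y^+$. Thus $\lambda$ is an eigenvalue if and only if $D(\lambda,0)=0$. For $M>1$ the proposition follows from \eqref{nozero}.

As $M\downarrow1$ the profiles converge pointwise, by \eqref{profile}. By \eqref{alg} and dominated convergence in \eqref{volterra}, the functions $D(\cdot,0)$ converge locally uniformly in $\oRe\lambda>0$. Hurwitz's theorem shows that the limit either has no zeros or vanishes identically. As in the proof of (i) above, $\mc L$ generates a $C_0$-semigroup on $L^2\times H^1$, so it has no eigenvalues of large real part. This excludes the second alternative.
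\end{proof}

\section{Absence of imaginary zeros}\label{S4}

This section proves Lemma \ref{L:key}. We fix $\lambda$ with $\oRe\lambda=0$ and write $\mathbf y^+=(\xi,\eta,q,\psi)^T$. In the variable $U$, system \eqref{ODE} becomes
\begin{equation}\label{sysU}
\begin{aligned}
E\xi'&=\eta-\lambda\xi,&\qquad E\eta'&=q-N\xi-\lambda\eta,\\
Eq'&=UN\psi,& E\psi'&=Uq-M\xi .
\end{aligned}
\end{equation}

\subsection{Removal of the stationary modes}

For $\lambda=0$, system \eqref{sysU} has the solutions
\[
\big((U-M)/M,\ E/M,\ 1-N,\ E\big)\qquad\text{and}\qquad\big(U/M,\ E/M,\ 1,\ 0\big).
\]
They come from translating the profile and from relabelling the ions. We introduce
\begin{equation}\label{new}
\begin{gathered}
f:=q+\frac{N\psi}{E},\qquad g:=\frac{M\eta}{E},\\
A:=E(g-f),\qquad B:=M\lambda\xi,\qquad \Pi:=E(Uq-M\xi)-a\psi .
\end{gathered}
\end{equation}
On both stationary modes, $f=g=1$ and $A=B=\Pi=0$. We also set
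\[
h:=B-A,\qquad X:=UA+\Pi,\qquad \Xi:=E^3g'.
\]

\begin{lemma}\label{L:rel}
The following identities hold:
\begin{gather}
f'=\frac{N\Pi}{E^3},\qquad \Pi'=h,\qquad A'=-\lambda g,\qquad A'+B'=-\frac{\lambda B}{E},\label{r1}\\
X'=UA'+B,\qquad \Xi=N\Pi+E^2A'-aA,\label{r2}\\
\Xi'=E^2A''+aA'+N(B-UX),\label{r3}\\
\oRe(\ol BA')=-\oRe(\ol BB'),\qquad \oRe(\ol\Xi A'')=0 .\label{r4}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{ids} and \eqref{sysU}, $(\psi/E)'=\Pi/E^3$ and $q'=-N'\psi/E$. This gives the formula for $f'$. In $\Pi'$ the two terms $\pm a(Uq-M\xi)/E$ cancel, and we are left with
\[
\Pi'=Eq+U^2N\psi-M(\eta-\lambda\xi)-N(U^2-1)\psi=Ef-Eg+B=h .
\]
Using $a+UN=M$, we find
\[
(Ef)'=\frac{M(q-N\xi)}{E},\qquad (Eg)'=\frac{M(q-N\xi)}{E}-\lambda g,\qquad B'=\lambda g-\frac{\lambda B}{E}.
\]
This completes \eqref{r1}.

The first identity in \eqref{r2} follows from $\Pi'=B-A$. The second is obtained by differentiating $g=f+A/E$. Differentiating it once more gives
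\[
\Xi'=E^2A''+aA'+N\big(B-A-U\Pi-(U^2-1)A\big),
\]
which is \eqref{r3}. Finally, $A'+B'=-\lambda B/E$ and $A''=-\lambda\Xi/E^3$. Since $\lambda$ is imaginary, \eqref{r4} follows.
\end{proof}

We also need the behavior as $U\downarrow M$. Lemma \ref{L:split} gives $\oRe\mu_1\ge\kappa$, so $\mathbf y^+=O(U-M)$. As $E$ and $a$ are comparable to $U-M$, we get from \eqref{new} and \eqref{r1} that
\begin{equation}\label{asym}
f,\,g,\,A'=O(1),\qquad A,\,B=O(U-M),\qquad \Pi=O\big((U-M)^2\big).
\end{equation}

\subsection{Monotonicity formulas}

\begin{proof}[Proof of Lemma \ref{L:key}]
We shall show that $|f|$ is nondecreasing, and deduce that $|\psi|\ge E|f|>0$.

\medskip
\emph{Step 1: A flux with a sign.} Define
\[
F:=-\oRe(\ol\Xi A')+\frac{E^2}{2}|A'|^2-\frac N2\big(|X|^2+|B|^2\big).
\]
By \eqref{r3}, \eqref{r4} and $(E^2)'=2a$,
\[
\Big(-\oRe(\ol\Xi A')+\frac{E^2}2|A'|^2\Big)'=-N\oRe\big(\ol{(B-UX)}\,A'\big).
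\]
By \eqref{r4} and $UA'=X'-B$, the right-hand side equals
\[
\frac N2\big(|X|^2+|B|^2\big)'-N\oRe(\ol XB).
\]
Since $N'=-UN$ and $U>1$, we conclude that
\[
F'=\frac{UN}{2}\big(|X|^2+|B|^2\big)-N\oRe(\ol XB)\ge0 .
\]
By \eqref{asym}, $F\to0$ as $U\downarrow M$. Hence $F\ge0$. By \eqref{r2}, this reads
\begin{equation}\label{F}
F=\oRe\big(\ol{(aA-N\Pi)}\,A'\big)-\frac{E^2}{2}|A'|^2-\frac N2\big(|X|^2+|B|^2\big)\ge0 .
\end{equation}

\medskip
\emph{Step 2: Two lower bounds for one density.} Define
\[
J:=\frac{N}{E^2}\oRe(\ol\Pi h)+\frac{a}{2E^2}|h|^2+\oRe(\ol BA'),\qquad
Z:=|B|^2-\frac{N}{E^2}|\Pi|^2 .
\]
From $\Pi'=h$, \eqref{r4} and \eqref{ids}, we obtain
\begin{equation}\label{J1}
J+\frac{Z'}2=\frac{a}{2E^2}|h|^2+\frac{N}{2E^2}\Big(U+\frac{2a}{E^2}\Big)|\Pi|^2\ge0 .
\end{equation}
On the other hand, inserting \eqref{F} and $B-A=h$ and completing the square, we obtain the algebraic identity
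\begin{equation}\label{J2}
aJ-\frac N2Z=F+\frac N2|X|^2+\frac{1}{2E^2}\big|N\Pi+ah+E^2A'\big|^2\ge0 .
\end{equation}

Let $V(U):=\int_M^UJ$. By \eqref{asym}, both $V$ and $Z$ are $O((U-M)^2)$. Integrating \eqref{J1} gives $Z\ge-2V$, and then \eqref{J2} gives
\[
V'=J\ge-\frac Na\,V .
\]
So $V$ is increasing wherever it is negative. Since $V$ is continuous and $V(M)=0$, it follows that
\begin{equation}\label{V}
V\ge0 .
\end{equation}

\medskip
\emph{Step 3: The primitive of $J/E$.} Define
\[
\Theta:=\oRe(\ol gh)+\frac{|A|^2-|B|^2}{2E}.
\]
We claim that $E\Theta'=J$. By \eqref{r1}, $h'=-\lambda B/E-2A'$. Since $\lambda$ is imaginary, $\oRe(\ol gA')=0$ and $\lambda\ol g=\ol{A'}$. Therefore $E\oRe(\ol gh')=-\oRe(\ol BA')$, and by \eqref{r4} this cancels the term $-\oRe(\ol BB')$ in $E\Theta'$. What remains is
\[
E\Theta'=\frac{\oRe(\ol\Xi h)}{E^2}+\oRe(\ol AA')-\frac{a}{2E^2}\big(|A|^2-|B|^2\big).
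\]
We insert the expression \eqref{r2} for $\Xi$ and use $h+A=B$ together with
\begin{equation}\label{polar}
\oRe(\ol Ah)+\tfrac12\big(|A|^2-|B|^2\big)=-\tfrac12|h|^2 .
\end{equation}
This proves the claim. By \eqref{asym}, $\Theta$ and $V/E$ tend to zero as $U\downarrow M$. An integration by parts and \eqref{V} now yield
\[
\Theta=\int_M^U\frac{V'}{E}=\frac VE+\int_M^U\frac{aV}{E^3}\ge0 .
\]

\medskip
\emph{Step 4: Monotonicity of $|f|$.} By \eqref{r1}, $f=g-A/E$ and \eqref{polar},
\[
\big(\oRe(\ol f\Pi)\big)'=\frac{N}{E^3}|\Pi|^2+\oRe(\ol fh)
=\frac{N}{E^3}|\Pi|^2+\frac{|h|^2}{2E}+\Theta\ge0 .
\]
The function $\oRe(\ol f\Pi)$ tends to zero as $U\downarrow M$, so it is nonnegative. Hence
\[
(|f|^2)'=\frac{2N}{E^3}\oRe(\ol f\Pi)\ge0 .
\]

\medskip
\emph{Step 5: Conclusion.} By \eqref{sysU}, $(q/N)'=Uf/N=(1/N)'f$. Also $q\to0$ and $N\to1$ as $U\downarrow M$. Since $1/N$ and $|f|$ are nondecreasing,
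\[
\frac{|q|}{N}\le\Big(\frac1N-1\Big)|f| .
\]
Thus $N|\psi|/E=|f-q|\ge N|f|$, that is,
\begin{equation}\label{lower}
|\psi|\ge E|f| .
\end{equation}
Suppose that $f(U_1)=0$ for some $U_1>M$. By Step 4, $f$ vanishes on $(M,U_1]$. Then $q$ and $\psi$ vanish there, and by \eqref{sysU} so do $\xi$ and $\eta$. This contradicts $\mathbf y^+\ne0$. Hence $f$ has no zero, and by \eqref{lower} neither does $\psi$.
\end{proof}

\section{Estimates uniform in the eigenvalue parameter}\label{S5}

Both here and in Section \ref{S6.2} we use the weight
\begin{equation}\label{omega}
\omega(x):=\exp\big(-2\beta x-\Lambda e^{\beta x}\big),\qquad -\partial_x\omega=\beta\big(2+\Lambda e^{\beta x}\big)\omega .
\end{equation}
For each fixed $\Lambda>0$ it is comparable to $e^{-2\beta x}$ on $x\le0$. A large $\Lambda$ will absorb the gradients of the profile in the terms of highest order, whatever their size.

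\begin{proof}[Proof of Lemma \ref{L:high}]
Let $(r_1,r_2)^T=(\lambda-\mc L_{x_0})(\rho,v)^T$ and $\psi=\mc G_{x_0}\rho$. We differentiate the equation for $v$ and use $\psi_{xx}=N\psi-\rho$. Then
\begin{align*}
(\lambda+U\partial_x)\rho+n_sv_x&=r_1-U_x\rho-(\partial_xn_s)v,\\
(\lambda+U\partial_x)v_x-\rho&=\partial_xr_2-2U_xv_x-U_{xx}v-N\psi .
\end{align*}
Multiply these equations by $\omega\ol\rho$ and $\omega n_s\ol{v_x}$, add, integrate over $(-\infty,x_0)$ and take the real part. The coupling terms on the left cancel. The terms containing $\oRe\lambda$ and the boundary terms at $x_0$ are nonnegative, and we drop them. By \eqref{decay} and \eqref{omega},
\begin{multline*}
\int\big(2+\Lambda e^{\beta x}\big)\omega\big(|\rho|^2+|v_x|^2\big)
\le C\int e^{\beta x}\omega\big(|\rho|^2+|v_x|^2\big)\\
+C\int\omega\big(|v|+|\psi|+|r_1|+|\partial_xr_2|\big)\big(|\rho|+|v_x|\big),
\end{multline*}
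where $C$ is independent of $\Lambda$, $\lambda$ and $x_0$. Taking $\Lambda\ge C$, we obtain
\begin{equation}\label{damp}
\|(\rho,v)\|_{\mc H}\le C\big(\|(r_1,r_2)\|_{\mc H}+\|v\|_{L^2_\beta}+\|\psi\|_{L^2_\beta}\big).
\end{equation}
The equations also give
\[
\lambda v=r_2-\partial_x(Uv+\psi),\qquad
\lambda\psi=\mc G_{x_0}\big(r_1-\partial_x(U\rho+n_sv)\big).
\]
By Lemma \ref{L:G},
\[
|\lambda|\big(\|v\|_{L^2_\beta}+\|\psi\|_{L^2_\beta}\big)\le C\big(\|(\rho,v)\|_{\mc H}+\|(r_1,r_2)\|_{\mc H}\big).
\]
For large $|\lambda|$, the last two terms of \eqref{damp} can therefore be absorbed.
\end{proof}

\section{Asymptotic stability in weighted spaces}\label{S6}

\subsection{Linear stability}

\begin{proof}[Proof of Theorem \ref{T:lin}]
Pr\"uss's theorem \cite{Pruss} states that a $C_0$-semigroup on a Hilbert space decays exponentially if the resolvent of its generator exists and is uniformly bounded in the open right half-plane. Proposition \ref{P:main} verifies these hypotheses.
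\end{proof}

\subsection{Nonlinear stability}\label{S6.2}

Now let $0\le K\le1/16$ be small enough for \eqref{decay} to hold. In this subsection $(n_s,u_s,\phi_s)$ is the sheath at temperature $K$, while $\mc L$ and $\mc G$ remain the operators for $K=0$. Constants do not depend on $K$. The perturbation $(\rho,v,\psi):=(n-n_s,u-u_s,\phi-\phi_s)$ satisfies
\begin{equation}\label{pert}
\left\{
\begin{aligned}
&\rho_t+u\rho_x+nv_x=-(\partial_xu_s)\rho-(\partial_xn_s)v,\\
&v_t+uv_x+\frac Kn\rho_x+\psi_x=-(\partial_xu_s)v+\frac{K\partial_xn_s}{nn_s}\rho,\\
&-\psi_{xx}+e^{\phi_s}(e^\psi-1)=\rho,\qquad\psi(t,0)=0 .
\end{aligned}
\right.
\end{equation}
Put $m(t):=\|(\rho,v)(t)\|_K$. Since $e^{-\beta x}\ge1$, Sobolev's inequality gives
\begin{equation}\label{sob}
\|\rho\|_{L^\infty}+\|v\|_{W^{1,\infty}}+\sqrt K\,\|\rho_x\|_{L^\infty}\le Cm .
\end{equation}
Let $\epsilon_K$ be $\sqrt K$ plus the $W^{4,\infty}$ distance between the profiles at temperatures $K$ and $0$. Then $\epsilon_K\to0$ as $K\to0$. For small $m$ and $K$, Lemma \ref{L:G} and the contraction principle solve the Poisson equation, and
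\begin{equation}\label{pois}
\|\psi\|_{H^2_\beta}\le C\|\rho\|_{L^2_\beta},\qquad
\|\psi-\mc G\rho\|_{H^2_\beta}\le C(\epsilon_K+m)\|\rho\|_{L^2_\beta}.
\end{equation}

For small $m$ we have $u-\sqrt K\ge1/2$, so all characteristics leave through the wall. The local theory is then standard; see \cite{Suzuki} for $K>0$. For $K=0$, the first two equations of \eqref{pert} are scalar transport equations. Since $\psi_x\in H^2_\beta$ when $\rho\in H^1_\beta$, the usual iteration is bounded in $H^1_\beta\times H^2_\beta$ and contracts in $\mc H$. In both cases the solution is unique, and it can be continued as long as $m$ stays below a fixed small constant. The following estimate is justified in the usual way by mollification.

\begin{lemma}\label{L:energy}
There are $\Lambda,m_0,C>0$ such that, as long as $m\le m_0$, the functional
\[
\mc E:=\int_{-\infty}^0\omega\,\mathfrak e\,dx,\qquad \mathfrak e:=\rho_x^2+nv_{xx}^2+\frac Kn\rho_{xx}^2,
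\]
satisfies
\begin{equation}\label{energy}
\frac{d\mc E}{dt}\le-\frac\beta2\,\mc E+C\|(\rho,v)\|_{\mc H}^2 .
\end{equation}
\end{lemma}

\begin{proof}
We differentiate \eqref{pert} and use $\psi_{xxx}=-\rho_x+\partial_x(e^{\phi_s}(e^\psi-1))$. This gives
\begin{align*}
(\partial_t+u\partial_x)\rho_x+nv_{xx}&=\mc R_1,\\
(\partial_t+u\partial_x)\rho_{xx}+nv_{xxx}&=\mc R_2,\\
(\partial_t+u\partial_x)v_{xx}+\frac Kn\rho_{xxx}-\rho_x&=\mc R_3,
\end{align*}
where the second equation is used only if $K>0$. Writing $S_1$ and $S_2$ for the right-hand sides of the first two equations in \eqref{pert}, we have
\begin{align*}
\mc R_1&=\partial_xS_1-u_x\rho_x-n_xv_x,\\
\mc R_2&=\partial_x^2S_1-2u_x\rho_{xx}-u_{xx}\rho_x-2n_xv_{xx}-n_{xx}v_x,\\
\mc R_3&=\partial_x^2S_2-2u_xv_{xx}-u_{xx}v_x-2K(n^{-1})_x\rho_{xx}-K(n^{-1})_{xx}\rho_x\\
&\qquad-\partial_x\big(e^{\phi_s}(e^\psi-1)\big).
\end{align*}
By \eqref{decay} and \eqref{sob},
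\[
|\mc R_1|+\sqrt K|\mc R_2|+|\mc R_3|\le C(e^{\beta x}+m)\,\mathfrak e^{1/2}+C\big(|\rho|+|v|+|v_x|+|\psi|+|\psi_x|\big).
\]
Using $n_t+(nu)_x=0$, we obtain
\begin{multline*}
\partial_t\mathfrak e+\partial_x\big(u\mathfrak e+2K\rho_{xx}v_{xx}\big)\\
=u_x\Big(\rho_x^2+\frac{2K}{n}\rho_{xx}^2\Big)+2\rho_x\mc R_1+\frac{2K}n\rho_{xx}\mc R_2+2nv_{xx}\mc R_3 .
\end{multline*}
The flux $u\mathfrak e+2K\rho_{xx}v_{xx}$ is at least $(u-\sqrt K)\mathfrak e\ge\mathfrak e/2$. We multiply by $\omega$, integrate, and drop the nonnegative flux at the wall. By \eqref{omega},
\begin{multline*}
\frac{d\mc E}{dt}+\frac\beta2\int\big(2+\Lambda e^{\beta x}\big)\omega\,\mathfrak e
\le C\int(e^{\beta x}+m)\,\omega\,\mathfrak e\\
+C\int\omega\,\mathfrak e^{1/2}\big(|\rho|+|v|+|v_x|+|\psi|+|\psi_x|\big),
\end{multline*}
with $C$ independent of $\Lambda$. Choose $\Lambda\ge2C/\beta$ and $m_0\le\beta/(4C)$. Then \eqref{pois} and Young's inequality give \eqref{energy}.
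\end{proof}

\begin{proof}[Proof of Theorem \ref{T:non}]
Let $(n^0,u^0)$ denote the profile for $K=0$. Then $\partial_t(\rho,v)^T=\mc L(\rho,v)^T+\mc N$, where
\[
\mc N=-\partial_x\begin{pmatrix}(u_s-u^0)\rho+(n_s-n^0)v+\rho v\\[2pt]
(u_s-u^0)v+\frac12v^2+K\log(1+\rho/n_s)+\psi-\mc G\rho\end{pmatrix}.
\]
The pressure term is bounded in $H^1_\beta$ by $C\sqrt K\,m$. By \eqref{sob} and \eqref{pois}, we therefore have
\[
\|\mc N\|_{\mc H}\le C(\epsilon_K+m)m .
\]
Fix $0<\gamma<\min\{\gamma_0,\beta/4\}$ and set $S(t):=\sup_{\tau\le t}e^{\gamma\tau}m(\tau)$. As long as $S\le m_0$, Duhamel's formula and Theorem \ref{T:lin} give
\[
\|(\rho,v)(t)\|_{\mc H}\le Ce^{-\gamma t}\big(\delta+(\epsilon_K+S(t))S(t)\big).
\]
Inserting this in \eqref{energy} gives the same bound for $\mc E(t)^{1/2}$. Since $m^2$ is comparable to $\mc E+\|(\rho,v)\|_{\mc H}^2$, we arrive at
\[
S(t)\le C_1\delta+C_1\big(\epsilon_K+S(t)\big)S(t)
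\]
for some $C_1\ge1$.

Choose $K_0$ so that $C_1\epsilon_K\le1/4$ for $K\le K_0$. Choose $\delta_0$ so that $3C_1\delta_0\le\min\{m_0,1/(4C_1)\}$. Then $S(t)\le3C_1\delta$ implies $S(t)\le2C_1\delta$. By continuity, $S\le2C_1\delta$ throughout the interval of existence. The solution is therefore global, and $m(t)\le2C_1\delta e^{-\gamma t}$. The bound for the potential follows from \eqref{pois}.
\end{proof}

\section{Some remarks and open questions}\label{S7}

The identities of Section \ref{S4} are exact only for cold ions. Positive temperature is treated as a perturbation, and we have no explicit value of $K_0$. The stability of large sheaths at arbitrary $K>0$ is not decided here. It would require a version of Step 1 that accounts for the two acoustic characteristics.

When $M=1$, the profile decays algebraically and the gap $\nu$ closes. In this case we prove only the absence of unstable eigenvalues. Nonlinear stability would call for algebraic weights, as in the small-amplitude result of \cite{NOS}.

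Finally, all perturbations in this paper are one-dimensional. We do not know whether large sheaths are stable under perturbations that vary along the wall.

\begin{thebibliography}{99}

\bibitem{Ambroso} A. Ambroso, Stability for solutions of a stationary Euler--Poisson problem, \emph{Math. Models Methods Appl. Sci.} 16 (2006).

\bibitem{AMR} A. Ambroso, F. M\'ehats and P.-A. Raviart, On singular perturbation problems for the nonlinear Poisson equation, \emph{Asymptot. Anal.} 25 (2001).

\bibitem{BCM} J. Bae, S. Cuccagna and M. Maeda, Conditional asymptotic stability of solitary waves of the Euler--Poisson system on the line, arXiv:2603.05334.

\bibitem{BK} J. Bae and B. Kwon, Linear stability of solitary waves for the isothermal Euler--Poisson system, \emph{Arch. Ration. Mech. Anal.} 243 (2022); arXiv:2012.07687.

\bibitem{Bohm} D. Bohm, Minimum ionic kinetic energy for a stable sheath, in \emph{The Characteristics of Electrical Discharges in Magnetic Fields}, McGraw-Hill, 1949.

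\bibitem{Coppel} W. A. Coppel, \emph{Dichotomies in Stability Theory}, Lecture Notes in Math. 629, Springer, 1978.

\bibitem{DYZ} R. Duan, H. Yin and C. Zhu, A half-space problem on the full Euler--Poisson system, \emph{SIAM J. Math. Anal.} 53 (2021).

\bibitem{GHR} D. G\'erard-Varet, D. Han-Kwan and F. Rousset, Quasineutral limit of the Euler--Poisson system for ions in a domain with boundaries II, \emph{J. \'Ec. polytech. Math.} 1 (2014).

\bibitem{HS} M. Haragus and A. Scheel, Linear stability and instability of ion-acoustic plasma solitary waves, \emph{Phys. D} 170 (2002).

\bibitem{JKS} C.-Y. Jung, B. Kwon and M. Suzuki, Quasi-neutral limit for the Euler--Poisson system in the presence of plasma sheaths with spherical symmetry, \emph{Math. Models Methods Appl. Sci.} 26 (2016).

\bibitem{LLS} D. Lannes, F. Linares and J.-C. Saut, The Cauchy problem for the Euler--Poisson system and derivation of the Zakharov--Kuznetsov equation, in \emph{Studies in Phase Space Analysis with Applications to PDEs}, Birkh\"auser, 2013.

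\bibitem{Martel} Y. Martel, Linear problems related to asymptotic stability of solitons of the generalized KdV equations, \emph{SIAM J. Math. Anal.} 38 (2006).

\bibitem{MZ} C. Mascia and K. Zumbrun, Stability of large-amplitude shock profiles of general relaxation systems, \emph{SIAM J. Math. Anal.} 37 (2005).

\bibitem{NOS} S. Nishibata, M. Ohnawa and M. Suzuki, Asymptotic stability of boundary layers to the Euler--Poisson equations arising in plasma physics, \emph{SIAM J. Math. Anal.} 44 (2012).

\bibitem{PW92} R. L. Pego and M. I. Weinstein, Eigenvalues, and instabilities of solitary waves, \emph{Philos. Trans. Roy. Soc. London Ser. A} 340 (1992).

\bibitem{PW94} R. L. Pego and M. I. Weinstein, Asymptotic stability of solitary waves, \emph{Comm. Math. Phys.} 164 (1994).

\bibitem{Pruss} J. Pr\"uss, On the spectrum of $C_0$-semigroups, \emph{Trans. Amer. Math. Soc.} 284 (1984).

\bibitem{Riemann} K.-U. Riemann, The Bohm criterion and sheath formation, \emph{J. Phys. D} 24 (1991).

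\bibitem{Sattinger} D. H. Sattinger, On the stability of waves of nonlinear parabolic systems, \emph{Adv. Math.} 22 (1976).

\bibitem{Suzuki} M. Suzuki, Asymptotic stability of stationary solutions to the Euler--Poisson equations arising in plasma physics, \emph{Kinet. Relat. Models} 4 (2011).

\bibitem{ST} M. Suzuki and M. Takayama, Stability and existence of stationary solutions to the Euler--Poisson equations in a domain with a curved boundary, \emph{Arch. Ration. Mech. Anal.} 239 (2021).

\end{thebibliography}

\end{document}
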